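\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\re}{Re}
\newcommand{\Uu}{\mathbb{D}}
\newcommand{\Pp}{\mathcal{P}}

\begin{document}

\title{Weighted length functions of univalent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask for which $p>0$ the Koebe function maximizes the $p$th integral mean of the derivative among normalized univalent functions. We prove that it fails to do so for every $p<1$, although it gives the correct order of growth for all $p>2/5$. For functions with real coefficients this settles the question: the answer is $p\ge1$. In the opposite direction we show that the Koebe function is extremal in the whole class for every real $p\ge 9/2$, and for $7/2\le p\le4$. In these ranges this was known only for even integers. The proof bounds the means by squared norms of analytic functions and compares their coefficients.
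\end{abstract}

\noindent\textbf{Keywords:} univalent function, integral means, length function, exponentially convex function, Milin's inequality.

\section{Introduction}

In what follows $S$ is the class of functions $f(z)=z+a_2z^2+\dots$ that are analytic and univalent in the unit disk $\Uu$, and $k(z)=z/(1-z)^2$ is the Koebe function. We put
\[
I_p(r,f)=\frac1{2\pi}\int_0^{2\pi}|f'(re^{i\theta})|^p\,d\theta,\qquad 0<r<1 .
\]

By a theorem of Baernstein \cite{Baer}, $k$ maximizes in $S$ every integral mean of $|f|$ of positive order. The corresponding question for the derivative appears in the collection of Hayman and Lingham.

\begin{problem}[see Problem 6.108 in \cite{HL}]
For which $p>0$ is it true that
\begin{equation}\label{main}
I_p(r,f)\le I_p(r,k)\qquad\text{for all } f\in S,\ 0<r<1\,?
\end{equation}
\end{problem}

Inequality (\ref{main}) is false for $p<1/3$. Indeed, $k'\in H^p$ for these $p$, while Lohwater, Piranian and Rudin \cite{LPR} found a univalent function whose derivative lies in no Hardy space. Makarov \cite{Mak} showed that it remains false for $p$ slightly larger than $1/3$. These counterexamples rest on the order of growth as $r\to1$. That approach cannot go beyond $2/5$, since Feng and MacGregor \cite{FM} proved that $I_p(r,f)=O(I_p(r,k))$ for $p>2/5$.

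Leung \cite{Leung} proved the inequality for close-to-convex functions and all $p>0$. Together with the theorem of Feng and MacGregor, this makes $p>2/5$ the natural candidate for the range of (\ref{main}). The exponent $p=1$ corresponds to the length of the image of a circle; we refer to \cite{OPVY} for its history.

In the whole class $S$, de Branges' theorem \cite{dB} gives $|a_n|\le n$. Hence (\ref{main}) holds for $p=2,4,6,\dots$ by Parseval's identity. This argument does not extend to other exponents, because bounds on coefficients do not in general imply the corresponding bounds on $L^p$ norms \cite{Boas}.

\subsection{Main results}

Our first theorem shows that the candidate range is wrong.

\begin{theorem}\label{theo:neg}
Let $0<p<1$. There are $c>0$ and $r_0<1$ such that for every $r\in(r_0,1)$ some $f\in S$ with real coefficients satisfies
\[
I_p(r,f)\ge I_p(r,k)+c\,(1-r)^{1+p}.
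\]
\end{theorem}

The function $f$ is explicit. It is obtained by wrinkling the boundary of $k(\Uu)$ near the tip of the slit. Rapid oscillation is also the mechanism in \cite{LPR} and \cite{Mak}. The new point is that oscillation of size $\delta$ in the disk, placed near the preimage of the tip, need only change $k'$ near its pole by a factor $1+O(\delta^4)$.

\begin{corollary}\label{cor:real}
The inequality $I_p(r,f)\le I_p(r,k)$ holds for all $0<r<1$ and all $f\in S$ with real coefficients if and only if $p\ge1$.
\end{corollary}

\begin{proof}
Necessity is Theorem~\ref{theo:neg}. For sufficiency, recall that such an $f$ is typically real. By Robertson's formula \cite{Rob} it is an average of the starlike functions $z/(1-2xz+z^2)$, $-1\le x\le1$, with respect to a probability measure. Each of these satisfies the inequality by \cite{Leung}, and Minkowski's inequality applies when $p\ge1$.
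\end{proof}

Our positive result uses squared norms of analytic functions, as do Kuznetsova and Tkachev \cite{KT}. They showed that the weighted length function
\[
L_w(t)=\int_{\ln|\varphi|=t}|w(\xi)|^2\,|d\xi|,
\]
with $\varphi$ and $w$ analytic, is the bilateral Laplace transform of a positive measure on intervals free of critical values. For a conformal map they computed the measure from the coefficients of the square root of the derivative.

The choice $\varphi=f^{-1}$, $w=(\varphi')^{(1-p)/2}$ gives $L_w(t)=2\pi e^tI_p(e^t,f)$. In particular,
\begin{equation}\label{kappa}
I_p(e^t,k)=\sum_{n\ge0}\kappa_n^2e^{2nt},\qquad\text{where}\quad (k')^{p/2}=\sum_{n\ge0}\kappa_nz^n .
\end{equation}
In these terms, comparing coefficients amounts to comparing measures instead of their transforms. We do not estimate the measure of $f$ itself. We bound $I_p(e^t,f)$ by a mixture of two other length functions whose measures can be estimated.

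\begin{definition}
A power series $h=\sum h_nz^n$ is called \emph{positive} if all $h_n\ge0$. We write $g\ll h$ if $|g_n|\le h_n$ for all $n$.
\end{definition}

Set $\Pp=[7/2,4]\cup[9/2,\infty)$.

\begin{theorem}\label{theo:pos}
Let $p\in\Pp$ and $f\in S$. There are $\alpha\in[3/4,1]$ and functions $F$, $G$ analytic in $\Uu$ such that
\begin{equation}\label{FG}
|f'|^p\le\alpha|F|^2+(1-\alpha)|G|^2,\qquad F\ll(k')^{p/2},\qquad G\ll(k')^{p/2}.
\end{equation}
Moreover, $|F'(0)|\le 2p-\frac12(4-|a_2|^2)$.
\end{theorem}

\begin{corollary}\label{cor:pos}
Inequality (\ref{main}) holds for every $p\in\Pp$. More precisely,
\[
I_p(r,f)\le I_p(r,k)-\frac{3p}{4}\,(4-|a_2|^2)\,r^2 ,
\]
so equality in (\ref{main}) occurs only for rotations of $k$.
\end{corollary}

\begin{proof}
By (\ref{FG}) and Parseval's identity,
\[
I_p(r,f)\le\sum_{n\ge0}\bigl(\alpha|F_n|^2+(1-\alpha)|G_n|^2\bigr)r^{2n},
\]
and the $n$th coefficient on the right is at most $\kappa_n^2$. Since $\kappa_1=2p$,
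\[
\kappa_1^2-|F_1|^2\ge2p\,(2p-|F_1|)\ge p\,(4-|a_2|^2).
\]
The estimate follows from (\ref{kappa}) and $\alpha\ge3/4$. By Bieberbach's theorem, $|a_2|=2$ only for rotations of $k$.
\end{proof}

\begin{remark}
These results do not answer the Problem completely for the whole class $S$. Apart from the known case $p=2$, we do not decide here the exponents $1\le p<7/2$ and $4<p<9/2$. We expect (\ref{main}) to hold for all of them.
\end{remark}

In Section~\ref{sec:appl} we apply Theorem~\ref{theo:pos} to level lines of Green functions and to mixed means.

\section{Proofs of the main results}

\subsection{Preliminaries}

The relation $\ll$ is preserved by sums, products and exponentiation. If $g\ll h$ and $h^*-h$ is positive, then $g\ll h^*$.

Fix $f\in S$ and write
\[
\log\frac{f(z)}z=2\sum_{n\ge1}\frac{\beta_n}{n}z^n,\qquad
K=\exp\sum_{n\ge1}\frac{\beta_n}{n}z^n,\qquad P=1+2\sum_{n\ge1}\beta_nz^n .
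\]
Then $P=zf'/f$, $f'=PK^2$ and $a_2=2\beta_1$. For the Koebe function all $\beta_n$ equal $1$, and $K$, $P$ become
\[
K_0=\frac1{1-z},\qquad P_0=\frac{1+z}{1-z}.
\]
We have
\[
\log k'=\sum_{n\ge1}\frac{c_n}{n}z^n,\qquad c_n=\begin{cases}4,&n\text{ odd},\\ 2,&n\text{ even}.\end{cases}
\]
All non-negative powers of $K_0$, $P_0$ and $k'$ are positive, because their logarithms are.

Next put
\[
\psi=\sum_{n\ge1}\frac{1-|\beta_n|^2}{n}z^n,\qquad D=\frac{k}{k'}\,\frac{d}{dz}=\frac{z}{P_0}\,\frac d{dz}.
\]
Replacing $\beta_n$ by $|\beta_n|^2$ in $K$ and $P$ gives the positive series
\begin{equation}\label{tilde}
\widetilde K=K_0e^{-\psi},\qquad \widetilde P=P_0(1-2D\psi).
\end{equation}
The series $\log\widetilde K$ is positive as well, and all these series converge in $\Uu$. The inequality $2|ab|\le|a|^2+|b|^2$, applied to each term, gives
\begin{equation}\label{P}
P\ll\tfrac12(P_0+\widetilde P)=P_0(1-D\psi),\qquad
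P^2\ll P_0\widetilde P=P_0^2(1-2D\psi).
\end{equation}
Passing from $|\beta_n|^2$ to exponentials in this way is in the spirit of the Lebedev--Milin inequalities \cite{Milin}.

We use two published results.

\medskip\noindent
\textbf{De Branges' theorem} \cite{dB}. \emph{The series $K_0^2\psi$ is positive (Milin's inequality), and $f'\ll k'$.}

\medskip\noindent
\textbf{Weinstein's formula} \cite{Wein}. \emph{For $t\ge0$ define $\omega=\omega_t(z)$ by $k(\omega)=e^{-t}k(z)$, and let $v=(1-\omega)/(1+\omega)$. Then $K_0^2\,\omega^nv$ is positive for all $n\ge0$. For $f$ in a dense subclass of $S$ there are functions $A_n(t)\ge0$ such that, coefficient by coefficient,}
\begin{equation}\label{Wein}
4\psi=\int_0^\infty\sum_{n\ge1}A_n(t)\,\omega^nv\,dt .
\end{equation}

In \cite{Wein} both sides of (\ref{Wein}) are multiplied by $k$, and $k\,\omega^nv$ is written as $e^t\omega^{n+1}/(1-\omega^2)$. For $n=0$ the positivity is Fej\'er's inequality for sums of Legendre polynomials.

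\begin{lemma}\label{lem:psi}
The series
\[
K_0^4\psi^2,\qquad k'(\psi+D\psi),\qquad (1+z)K_0^5(\psi+2D\psi)
\]
are positive.
\end{lemma}

\begin{proof}
The first series is $(K_0^2\psi)^2$, and the second is $(zK_0^2\psi)'$.

The coefficients of the third depend continuously on $f$, so we may assume (\ref{Wein}). From $k(\omega)=e^{-t}k(z)$ we get $D\omega=\omega v$, and hence $Dv=-\frac12v(1-v^2)$. Therefore
\[
(1+2D)(\omega^nv)=\omega^nv\,(2nv+v^2).
\]
As $K_0^2\omega^nv$ is positive, it suffices to show that $(1+z)K_0^3v$ and $(1+z)K_0^3v^2$ are positive. The former is $P_0\cdot K_0^2v$. For the latter, note that $v^{-2}=1+4k(\omega)=1+4e^{-t}k(z)$. Writing $\cos\gamma=1-2e^{-t}$ with $0<\gamma\le\pi$, we obtain
\[
(1+z)K_0^3v^2=\frac{1+z}{(1-z)(1-2z\cos\gamma+z^2)}
=\sum_{n\ge0}\frac{\sin^2\frac{(n+1)\gamma}{2}}{\sin^2\frac\gamma2}\,z^n .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cmp}
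The following series are positive:
\begin{enumerate}
\item[(a)] $(k')^{2}\,[1-e^{-2\psi}(1-2D\psi)]$;
\item[(b)] $(k')^{p/2}\,[1-e^{-\psi}(1-D\psi)]$, if $7/2\le p\le4$;
\item[(c)] $(k')^{p/2}\,[1-e^{-\psi}(1-2D\psi)]$, if $p\ge4$;
\item[(d)] $(k')^{p/2}\,[1-e^{-\lambda\psi}]$, if $p\ge4$ and $0\le\lambda\le p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\theta\ge0$ and $0\le\tau\le1$, (\ref{tilde}) shows that the series
\begin{equation}\label{free}
K_0^\theta e^{-\tau\theta\psi}=K_0^{(1-\tau)\theta}\widetilde K^{\tau\theta}
\end{equation}
is positive. We also have the identity
\[
1-e^{-\theta\psi}(1-\mu D\psi)=(\theta\psi+\mu D\psi)\,e^{-\theta\psi}+\theta^2\psi^2\int_0^1\tau e^{-\tau\theta\psi}\,d\tau .
\]
Put $R=(k')^{p/2}K_0^{-\theta}$, with $p=4$ in case (a). In cases (a)--(c) it is then enough to check that $R\psi^2$ and $R(\theta\psi+\mu D\psi)$ are positive.

In (a), $\theta=\mu=2$ and $R=(1+z)^2K_0^4=P_0k'$. Lemma~\ref{lem:psi} applies.

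In (b), $\theta=\mu=1$ and $R=(1+z)^2K_0^4\cdot K_0(k')^{-s}$, where $s=2-p/2\le1/4$. The logarithm of $K_0(k')^{-s}$ has coefficients $(1-sc_n)/n\ge0$. So this factor is positive, and we conclude as in (a).

In (c), $\theta=1$, $\mu=2$ and $R=(1+z)^2K_0^5\cdot P_0^{p/2-2}K_0^{p-4}$. Lemma~\ref{lem:psi} applies again.

Finally, the series in (d) equals
\[
\lambda\,(K_0^2\psi)\,(1+z)^2P_0^{p/2-2}K_0^{p-\lambda}\int_0^1K_0^\lambda e^{-\tau\lambda\psi}\,d\tau ,
\]
and every factor is positive by Milin's inequality and (\ref{free}).
\end{proof}

The next lemma will let us divide by a fractional power of a substitute for $k'$ without losing control of the coefficients.

\begin{lemma}\label{lem:trunc}
Let $\beta\in\mathbb C$ and $-1\le\varepsilon\le1$. There is $b\in\mathbb C$ with $|b|\le1$ such that, for both signs,
\[
|2\beta\pm\varepsilon b|\le 1+|\beta|^2\pm\varepsilon .
\]
\end{lemma}

\begin{proof}
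If $\beta=0$, take $b=0$. If $\beta\ne0$ and $2|\beta|\ge|\varepsilon|$, take $b=\beta/|\beta|$; the left side is then $2|\beta|\pm\varepsilon$.

If $0<2|\beta|<|\varepsilon|$, take $b=2\beta/|\varepsilon|$. For the sign with $\pm\varepsilon<0$ the left side vanishes and the right side is non-negative. For the other sign the left side is $4|\beta|\le2|\beta|+|\varepsilon|$. In all cases we finish with $2|\beta|\le1+|\beta|^2$.
\end{proof}

\subsection{Comparison of the measures}

\begin{proof}[Proof of Theorem~\ref{theo:pos}]
Let $m$ be the least integer not smaller than $p/2$, and put
\[
s=m-\frac p2,\qquad \alpha=\frac p{2m}=1-\frac sm .
\]
For $p\in\Pp$ we have $3/4\le\alpha\le1$. Given an analytic zero-free function $W$ in $\Uu$ with $W(0)=1$, set
\[
F=(f')^mW^{-s},\qquad G=W^{p/2}.
\]
Then $|f'|^p=|F|^{2\alpha}|G|^{2(1-\alpha)}$. The first inequality in (\ref{FG}) follows from the inequality between the arithmetic and geometric means. It remains to choose $W$.

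\medskip
\emph{Case 1: $7/2\le p\le4$ or $p\ge5$.} Define
\[
\nu=1\ \text{ for } 7/2\le p\le4,\qquad \nu=2\ \text{ for } 5\le p\le6,\qquad \nu=4\ \text{ for } p>6 .
\]
In each range $4s\le\nu\le m$. Let $b_n$ be given by Lemma~\ref{lem:trunc} with $\beta=\beta_n$ and $\varepsilon=sc_n/\nu$, and take
\[
W=\exp\sum_{n\ge1}\frac{c_nb_n}{n}z^n .
\]
Since $|b_n|\le1$, we have $G\ll(k')^{p/2}$. Moreover,
\[
|2\nu\beta_n-sc_nb_n|\le 2\nu-sc_n-\nu(1-|\beta_n|^2),
\]
and exponentiation gives
\[
K^{2\nu}W^{-s}\ll K_0^{2\nu}(k')^{-s}e^{-\nu\psi}.
\]
Now write $F=(f')^{m-\nu}\cdot P^\nu\cdot K^{2\nu}W^{-s}$, and use $f'\ll k'$ together with (\ref{P}).

If $\nu=1$, we obtain
\begin{equation}\label{F1}
F\ll(k')^{p/2}e^{-\psi}(1-D\psi).
\end{equation}
Thus $F\ll(k')^{p/2}$ by Lemma~\ref{lem:cmp}(b).

If $\nu=2$ or $\nu=4$, we obtain
\begin{equation}\label{F2}
F\ll(k')^{p/2}\Phi^{\nu/2},\qquad \Phi=e^{-2\psi}(1-2D\psi).
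\end{equation}
The series $k'\Phi=\widetilde P\widetilde K^2$ is positive, and so is $(k')^2(1-\Phi)$ by Lemma~\ref{lem:cmp}(a). Hence
\[
(k')^{p/2}(1-\Phi)=(k')^{p/2-2}\cdot(k')^2(1-\Phi)
\]
is positive for $p\ge4$, and
\[
(k')^{p/2}(1-\Phi^2)=(k')^{p/2-3}\,(k'+k'\Phi)\cdot(k')^2(1-\Phi)
\]
is positive for $p\ge6$. Again $F\ll(k')^{p/2}$.

\medskip
\emph{Case 2: $9/2\le p<5$.} Here $m=3$ and $1/2<s\le3/4$, so the numbers $\varepsilon_n=sc_n-2$ lie in $[-1,1]$. Let $b_n$ be given by Lemma~\ref{lem:trunc} with $\beta=\beta_n$ and $\varepsilon=\varepsilon_n$. Define $W$ by
\[
s\log W=\sum_{n\ge1}\frac{2\beta_n+\varepsilon_nb_n}{n}z^n .
\]
The two inequalities of Lemma~\ref{lem:trunc} say that
\[
s\log W\ll s\log k'-\psi,\qquad
\log(K^4W^{-s})\ll4\log K_0-s\log k'-\psi .
\]
The first gives $G\ll(k')^{p/2}e^{-\lambda\psi}$ with $\lambda=p/(2s)<p$. So $G\ll(k')^{p/2}$ by Lemma~\ref{lem:cmp}(d). The second, combined with $F=f'\cdot P^2\cdot K^4W^{-s}$ and (\ref{P}), gives
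\begin{equation}\label{F3}
F\ll(k')^{p/2}e^{-\psi}(1-2D\psi).
\end{equation}
So $F\ll(k')^{p/2}$ by Lemma~\ref{lem:cmp}(c).

\medskip
To estimate $F'(0)$, observe that both $\psi$ and $D\psi$ begin with the term $\psi_1z$, where $\psi_1=1-|a_2|^2/4\ge0$. The coefficients of $z$ on the right of (\ref{F1}), (\ref{F2}) and (\ref{F3}) are $2p-2\psi_1$, $2p-2\nu\psi_1$ and $2p-3\psi_1$, respectively. None of them exceeds $2p-2\psi_1$.
\end{proof}

\subsection{Exponents below one}

Fix $0<p<1$. In the half-plane $\re\zeta\ge0$ consider, for $N>10$, the function
\begin{equation}\label{h}
h(\zeta)=\zeta+\frac1N\left(\frac{\zeta+2}{(\zeta+1)^2}+\frac{e^{-N\zeta}}{2(\zeta+1)^4}\right),
\end{equation}
and put
\[
\Theta(\zeta)=|h(\zeta)h'(\zeta)|^p-|\zeta|^p .
\]

\begin{lemma}\label{lem:h}
The function $h^2$ is univalent in $\re\zeta>0$. With a constant $C$ independent of $N$,
\begin{equation}\label{decay}
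|h(\zeta)h'(\zeta)-\zeta|\le C|\zeta+1|^{-3},\qquad |\Theta(\zeta)|\le C|\zeta+1|^{p-4}.
\end{equation}
If $N$ is large enough, then
\[
J:=\int_{-\infty}^{\infty}\Theta\Bigl(\frac1N+it\Bigr)\,dt>0 .
\]
\end{lemma}

\begin{proof}
For $\zeta=it$ the first fraction in the brackets in (\ref{h}) has real part $2(1+t^2)^{-2}$. The second has modulus $\frac12(1+t^2)^{-2}$. Both are bounded in the half-plane, so $\re h>0$ there by the minimum principle.

Further,
\begin{equation}\label{hprime}
h'(\zeta)=1-\frac{e^{-N\zeta}}{2(\zeta+1)^4}-\frac1N\left(\frac{\zeta+3}{(\zeta+1)^3}+\frac{2e^{-N\zeta}}{(\zeta+1)^5}\right),
\end{equation}
whence $|h'-1|\le\frac12+\frac5N<1$. By the Noshiro--Warschawski theorem \cite{Duren}, $h$ is univalent. Since $\re h>0$, so is $h^2$.

For $|\zeta|\ge1$ we have, uniformly in $N$,
\[
h(\zeta)=\zeta+\frac1{N\zeta}+O(|\zeta|^{-3}),\qquad
h'(\zeta)=1-\frac1{N\zeta^2}+O(|\zeta|^{-4}).
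\]
The terms of order $1/\zeta$ cancel in the product, so $hh'=\zeta+O(|\zeta|^{-3})$. As $h$ and $h'$ are uniformly bounded for $|\zeta|\le1$, both estimates in (\ref{decay}) follow.

Now let $N\to\infty$ and put $a(t)=-\frac1{2e}(1+it)^{-4}$. By (\ref{h}), (\ref{hprime}), (\ref{decay}) and dominated convergence,
\[
J=\int_{-\infty}^\infty|t|^p\bigl(|1+a(t)e^{-iNt}|^p-1\bigr)\,dt+o(1).
\]
Write $|1+ae^{-iNt}|^p$ as the squared modulus of the binomial series of $(1+ae^{-iNt})^{p/2}$. Because $|a(t)|\le\frac1{2e}(1+t^2)^{-2}$, the resulting double series for the integrand converges absolutely in $L^1(\mathbb R)$, uniformly in $N$. The integrals of the off-diagonal terms tend to zero by the Riemann--Lebesgue lemma. Therefore
\[
\lim_{N\to\infty}J=\sum_{j\ge1}\binom{p/2}{j}^2\int_{-\infty}^\infty|t|^p|a(t)|^{2j}\,dt>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:neg}]
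Fix $N$ with $J>0$. From now on constants may depend on $N$ and $p$. For $r>1/2$ put
\[
\delta=N\,\frac{1-r}{1+r},\qquad \zeta=\frac{1+z}{1-z},\qquad q=\delta\,h(1/\delta)\,h'(1/\delta),
\]
and define
\[
f(z)=\frac{\delta^2}{4q}\Bigl(h(\zeta/\delta)^2-h(1/\delta)^2\Bigr).
\]
Here $q>0$, and $q=1+O(\delta^4)$ by (\ref{decay}). We have
\[
q\,f'(z)=\frac{\delta\,h(\zeta/\delta)\,h'(\zeta/\delta)}{(1-z)^2},\qquad k'(z)=\frac{\zeta}{(1-z)^2}.
\]
In particular $f'(0)=1$. By Lemma~\ref{lem:h}, $f\in S$. Its coefficients are real because $h$ is real on the real axis. The last display also yields
\begin{equation}\label{diff}
q^p|f'(z)|^p-|k'(z)|^p=\delta^p\,\Theta(\zeta/\delta)\,|1-z|^{-2p}.
\end{equation}
We integrate (\ref{diff}) over the two halves of the circle $|z|=r$ and let $r\to1$.

On the right half, $|\zeta|\ge|1-z|^{-1}$. By (\ref{decay}) the right side of (\ref{diff}) is at most $C\delta^4|1-z|^{4-3p}$ in modulus. So this half contributes $O(\delta^4)$.

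On the left half write $z=-re^{-2i\delta t}$ with $2\delta|t|\le\pi/2$. For fixed $t$,
\[
\zeta/\delta\to\frac1N+it,\qquad |1-z|\to2 .
\]
On this half $|1-z|\ge1$ and $|\zeta|\ge\delta|t|/\pi$. By (\ref{decay}), the function $\Theta(\zeta/\delta)|1-z|^{-2p}$ is therefore dominated by $C(1+|t|)^{p-4}$. Since $|d\theta|=2\delta\,|dt|$, dominated convergence gives
\begin{equation}\label{gain}
q^pI_p(r,f)-I_p(r,k)=\Bigl(\frac{J}{4^p\pi}+o(1)\Bigr)\delta^{1+p}.
\end{equation}

It remains to remove the factor $q^p$. From $|k'(z)|\le2(1-r)^{-1}|1-z|^{-2}$ we get $I_1(r,k)\le2(1-r)^{-2}$. By Jensen's inequality, $I_p(r,k)\le I_1(r,k)^p=O(\delta^{-2p})$. Consequently
\[
(q^{-p}-1)\,I_p(r,k)=O(\delta^{4-2p})=o(\delta^{1+p}),
\]
where the last step uses $p<1$. Dividing (\ref{gain}) by $q^p$, we arrive at
\[
I_p(r,f)-I_p(r,k)=\Bigl(\frac{J}{4^p\pi}+o(1)\Bigr)\delta^{1+p}.
\]
Since $\delta\ge N(1-r)/2$, the theorem follows.
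\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Level lines of the Green function}

The masses $\kappa_n^2$ of the extremal measure in (\ref{kappa}) are easy to compute. The function $y=(k')^{p/2}$ satisfies $(1-z^2)y'=p(2+z)y$, so
\[
\kappa_0=1,\qquad\kappa_1=2p,\qquad (n+1)\kappa_{n+1}=2p\,\kappa_n+(n+p-1)\kappa_{n-1}.
\]

\begin{corollary}
Let $\Omega\ne\mathbb C$ be a simply connected plane domain, $u$ its Green function with pole $a$, and $\rho$ its conformal radius at $a$. For $p\in\Pp$ and $\tau>0$,
\[
\int_{u=\tau}|\nabla u|^{1-p}\,|d\xi|\le2\pi\rho^p\sum_{n\ge0}\kappa_n^2e^{-(2n+p)\tau}.
\]
Equality holds exactly when $\Omega$ is the complement of a ray pointing directly away from $a$.
\end{corollary}

\begin{proof}
Choose $f\in S$ such that $a+\rho f$ maps $\Uu$ onto $\Omega$. The line $u=\tau$ is the image of the circle $|z|=r=e^{-\tau}$, and $|\nabla u|=1/(\rho r|f'|)$ on it. The integral thus equals $2\pi\rho^pr^pI_p(r,f)$, and Corollary~\ref{cor:pos} applies.
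\end{proof}

We also obtain the sharp asymptotic constant in the estimate of Feng and MacGregor.

\begin{corollary}
For $p\in\Pp$,
\[
\lim_{r\to1}\,(1-r)^{3p-1}\max_{f\in S}I_p(r,f)=\frac{2^{p-1}\,\Gamma\bigl(\frac{3p-1}2\bigr)}{\sqrt\pi\;\Gamma\bigl(\frac{3p}2\bigr)} .
\]
\end{corollary}

\begin{proof}
The maximum is $I_p(r,k)$. The substitution $\theta=(1-r)t$ and dominated convergence show that the limit is $\frac{2^p}{2\pi}\int_{-\infty}^\infty(1+t^2)^{-3p/2}\,dt$.
\end{proof}

\subsection{Mixed means}

Theorem~\ref{theo:pos} compares coefficients, so its conclusion survives multiplication by an analytic weight.

\begin{corollary}
Let $p\in\Pp$ and $f\in S$, and let $g\ll g^*$ be analytic in $\Uu$. Then for $0<r<1$,
\[
\int_{|z|=r}|f'|^p|g|^2\,|dz|\le\int_{|z|=r}|k'|^p|g^*|^2\,|dz| .
\]
In particular, $k$ maximizes in $S$ the means of $|f'|^p|f|^{2j}$ and of $|f'|^p|f^{(j)}|^2$ for every positive integer $j$.
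\end{corollary}

\begin{proof}
By (\ref{FG}), $|f'|^p|g|^2\le\alpha|Fg|^2+(1-\alpha)|Gg|^2$, and both $Fg$ and $Gg$ are majorized by $(k')^{p/2}g^*$. Parseval's identity gives the inequality. The particular cases follow from de Branges' theorem, which yields $f^j\ll k^j$ and $f^{(j)}\ll k^{(j)}$.
\end{proof}

\end{document}
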